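\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\rif}{\mathfrak{r}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
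\newcommand{\bI}{\mathbf{I}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Sym}{\mathrm{Sym}^2(\mathbf{f})}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A short proof of the trivial zero formula for the symmetric square of a Hilbert modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $p$ be an odd prime, and let $\ff$ be a Hilbert newform of parallel weight $2$ and trivial Nebentypus whose conductor is squarefree and divisible by every prime above $2p$. The $p$-adic $L$-function of the symmetric square of $\ff$ has a trivial zero at $s=1$. When a single prime lies above $p$, Rosso proved Greenberg's formula for the derivative at this point. We deduce the formula from a term-by-term congruence between two $q$-expansions, without leaving weight $2$ and without a two-variable $p$-adic $L$-function. The same congruence proves Greenberg's formula for any number of primes above $p$.

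\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Rosso \cite{Ros} on trivial zeros of symmetric square $p$-adic $L$-functions.

The interpolation formula of a $p$-adic $L$-function contains modified Euler factors at $p$, which may vanish where the complex $L$-function does not. Extending the conjecture of Mazur, Tate and Teitelbaum, Greenberg \cite{Gre} predicted what happens when $r$ of these factors vanish. The first $r$ Taylor coefficients should be zero, and the next one should be given by the interpolation formula with the vanishing factors replaced by a Galois-theoretic $\Ll$-invariant. For elliptic curves this was proved by Greenberg and Stevens \cite{GS} over $\Q$, and studied by Mok \cite{Mok} and Spie\ss{} \cite{Spi1} over totally real fields.

We fix a prime $p\geq3$ and an isomorphism $\C\cong\Qpb$. Let $F$ be a totally real field, with ring of integers $\rif$ and ad\`eles $\Aa$, and let $r$ be the number of its primes above $p$. Throughout, $\ff$ is a newform over $F$ of parallel weight $2$, trivial Nebentypus and conductor $\Nf\prod_{\pp\mid p}\pp$, where $\Nf$ is squarefree, prime to $p$ and divisible by all the primes above $2$. At each prime of its conductor, $\ff$ is then Steinberg up to an unramified twist of order at most $2$.

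Write $\langle x\rangle$ for the component of $x\in\Q_p^\times$ in $1+p\Z_p$, with $\langle p\rangle=1$, and $\Nm$ for the norm. Let $\cN$ be the character of $\Aa^\times/F^\times$ which sends a uniformizer at $\qq\nmid p$ to $\langle\Nm\qq\rangle$ and $x\in F_p^\times$ to $\langle\Nm x\rangle^{-1}$. Let $\Gamma$ be its image, $u$ a topological generator of $\Gamma$, and $\Lambda=\Z_p[[\Gamma]]=\Z_p[[T]]$, where $[u]=1+T$. The letter $\chi$ always denotes a finite order character of $\Gamma$. We view it both as a Hecke character and as a homomorphism $\Lambda\to\Qpb$.

The $p$-adic $L$-function is the unique element $\cG$ of the fraction field of $\Lambda\otimes\Qpb$ such that, for all $\chi$,
\begin{equation}\label{interp}
\cG(\chi)=\tau(\chi)\prod_{\pp\mid p}\bigl(1-\chi^{-1}(\pp)\bigr)\,\frac{L(1,\Sym,\chi)}{\Omega}.
\end{equation}
Here $\tau(\chi)$ is a Gauss sum, $\chi^{\pm1}(\pp)=0$ if $\chi$ is ramified at $\pp$, and $\Omega\in\C^\times$ is a period, whose choice plays no role. We construct $\cG$ in Section \ref{secpadic}. Put
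\[
L_p(s,\Sym)=\cG|_{T=u^{1-s}-1}.
\]
One may also normalize $\cG$ with an extra factor $c\,\chi(a)$, for a constant $c$ and a fixed id\`ele $a$ (compare \cite[\S7]{Ros}). This multiplies both sides of the formulae below by $c$.

Let $\pp\mid p$, and let $K$ be a $p$-adic coefficient field for $\ff$. Up to an unramified twist, the Galois representation $\rho_\ff$ restricts at $\pp$ to a non-crystalline extension of $K$ by $K(1)$. Let $Q_\pp\in H^1(F_\pp,K(1))=F_\pp^\times\widehat\otimes K$ be its class; for an elliptic curve this is the Tate period. Set
\[
\Ll_\pp=\frac{\log_p(\Nm Q_\pp)}{\ord_p(\Nm Q_\pp)},\qquad f_\pp=[\rif/\pp:\mathbb{F}_p].
\]
Greenberg's invariant of $\mathrm{Ind}_F^\Q\mathrm{Ad}(\rho_\ff)$ depends only on these extensions and equals $\prod_\pp\Ll_\pp$; see \cite[\S3]{Gre}, \cite[Corollary 3.74]{HidB} and \cite{HidT}. The non-vanishing Euler factors at $\pp$ are the $1-\zeta$ with $\zeta^{f_\pp}=1$ and $\zeta\neq1$, and their product is $f_\pp$. The main theorem of \cite{Ros} is therefore the following.

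\begin{theo}[Rosso]\label{main}
If $\pp$ is the only prime of $F$ above $p$, then $L_p(1,\Sym)=0$ and
\[
\frac{\mathrm{d}}{\mathrm{d}s}L_p(s,\Sym)\Big|_{s=1}=\Ll_\pp\,f_\pp\,\frac{L(1,\Sym)}{\Omega}.
\]
\end{theo}

For $F=\Q$ this goes back to unpublished work of Greenberg and Tilouine. There are now other proofs and extensions over $\Q$: by the doubling method \cite{RosP,LR}, by the factorization of a $p$-adic Rankin $L$-function \cite{Das}, and by $p$-arithmetic cohomology of $\mathrm{GL}_3$ \cite{BGW}. Over a general $F$ the only proof we know is that of \cite{Ros}, which follows \cite{GS}. It constructs a $p$-adic $L$-function in the weight and cyclotomic variables, and an improved one in the weight variable. It then computes the values of both in all weights, in order to obtain a line of zeros and a factorization.

We replace these steps by one congruence. For $F=\Q$ it reads as follows. There is a $\Lambda$-adic Eisenstein series $\bE=\sum\bH(n)q^n$ of weight $3/2$ such that $\bH(p^2n)=\bH(n)$ and $\bH(n)$ is a multiple of the Kubota--Leopoldt function of $\Q(\sqrt{-n})$. The function $\cG$ is essentially the $\ff$-component of the series whose $m$-th coefficient is
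\[
\sum_{p\nmid x}[\langle x\rangle]^{-1}\,\bH(p^2m-x^2).
\]
Since $p$ splits in $\Q(\sqrt{x^2-p^2m})$, \emph{every term of this sum has its own trivial zero} at $T=0$. Modulo $T^2$ we may therefore erase the factors $[\langle x\rangle]^{-1}$. What remains is the $m$-th coefficient of $(U_p^2-1)(\theta\bE)$, where $\theta=\sum q^{x^2}$. Now $\theta\bE$ is a $\Lambda$-adic modular form, and on the Hida family through $\ff$ the derivative of $U_p^2-1$ gives the $\Ll$-invariant.

The proof thus needs a single Rankin--Selberg integral, against $\ff$ itself, and the constants in it never have to be evaluated. Nearly holomorphic forms, differential operators, $p$-adic forms of half-integral weight, and $L$-values or Petersson norms of other members of the family do not occur. Besides standard facts on automorphic forms, we quote the theorem of Deligne and Ribet and the theory of ordinary families of Hida and Wiles. These are also used in \cite{Ros}, and no result of that paper is used here. We do not reprove its other results, such as the existence and holomorphy of the many-variable $p$-adic $L$-function.

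When there are $r$ primes above $p$, all of them split in the quadratic fields that occur, and each term of the sum vanishes to order at least $r$. This gives the following theorem.

\begin{theo}\label{higher}
For any $r\geq1$,
\[
L_p(s,\Sym)=\prod_{\pp\mid p}(\Ll_\pp f_\pp)\,\frac{L(1,\Sym)}{\Omega}\,(s-1)^r+O\bigl((s-1)^{r+1}\bigr).
\]
\end{theo}

We have not found this in the literature. For $r\geq2$, Rosso shows that the order of vanishing is at least $2$, and treats certain abelian base changes \cite[\S\S8--9]{Ros}.

Most of our ingredients are known. The integral is Shimura's \cite{Shi75}, in the adelic form of Gelbart and Jacquet \cite{GJ}. The Eisenstein series is a variant of those of Cohen \cite{Coh} and Shimura \cite{Shi85}, and we describe its coefficients by counting square roots, as Zagier does in \cite{Zag}. The two products of theta and Eisenstein series which we compare are weight $2$ versions of the kernels used by Hida \cite{HidS} and Rosso, the second being the kernel of the improved function. Relating the derivative to the variation of $U_p$ is the idea of \cite{GS}. Differentiating a kernel whose coefficients vanish term by term is familiar from \cite{PR} and \cite{DPV}. Our contribution is to apply this to the symmetric square, in Propositions \ref{cong} and \ref{congr}.

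Section \ref{secHMF} recalls Hida theory and Section \ref{sechalf} introduces the theta and Eisenstein series. Section \ref{secRS} computes the integral and Section \ref{secpadic} constructs $\cG$. Theorem \ref{main} is proved in Section \ref{secder} and Theorem \ref{higher} in Section \ref{sechigher}.

\section{Hilbert modular forms of weight two}\label{secHMF}

In this section we fix notation and construct the linear forms which extract the components along $\ff$ and along its Hida family.

\subsection{Complex forms}

Let $S$ be the set of primes dividing $\Nf p$, and let $L^S$ denote an $L$-function without its factors at $S$. Let $\df$ be the different and $\delta$ a finite id\`ele generating it. Let $\psi$ be the character of $\Aa/F$ which is $x\mapsto e^{2\pi ix}$ at each real place; it has conductor $\df_v^{-1}$ at a finite place $v$. Let $h_F$ be the class number. For $\pp\mid p$ choose a generator $\nu_\pp$ of $\pp^{h_F}$, and put $\nu=\prod_\pp\nu_\pp$.

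Let $K_0(\mathfrak{m})$ be the group of finite adelic matrices $\mat abcd$ with unit determinant, $a,d\in\widehat\rif$, $b\in\df^{-1}\widehat\rif$ and $c\in\mathfrak{m}\df\widehat\rif$. Let $M(\chi)$ be the space of holomorphic forms of parallel weight $2$ on $\mathrm{GL}_2(\Aa)$ on which $K_0(4\Nf p^n)$ acts by $\chi_p(d)$ for some large $n$. As in \cite[\S2]{Shi78}, a form $\bg$ is determined by its coefficients $c(\af,\bg)$, indexed by the non-zero ideals of $\rif$, and $c(\af,U_\pp\bg)=c(\af\pp,\bg)$. We put
\[
U=\prod_{\pp\mid p}U_\pp^{2h_F},\qquad e=\lim_{n\to\infty}U^{n!}.
\]
The limit is $p$-adic, taken in the finite-dimensional space of forms of a given level, and $e$ is the ordinary projector. The numbers $\lambda(\af)=c(\af,\ff)$ are real, and $\lambda(\qq^n)=\lambda(\qq)^n=(\pm1)^n$ for $\qq\in S$.

Let $G=\mathrm{SL}_2$, with upper triangular subgroup $B$ and unipotent subgroup $N$. Write
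\[
n(b)=\mat1b01,\qquad t(a)=\mat a00{a^{-1}},\qquad w=\mat0{-1}10 .
\]
For $z=x+iy$ in the product of upper half planes, let $g_z=n(x)t(\sqrt y)\in G(F_\infty)$, $\by=\prod_{v\mid\infty}y_v$ and $q^m=e^{2\pi i\mathrm{Tr}(mz)}$. Define $M^1(\chi)$ like $M(\chi)$, with $G$ in place of $\mathrm{GL}_2$. By strong approximation, $h\in M^1(\chi)$ is determined by the classical form
\[
h(z)=\by^{-1}h(g_z)=\sum_{m\in\rif}a(m)q^m .
\]
Since $\chi_p$ is trivial on $\rif^\times$, we have $a(\varepsilon^2m)=a(m)$ for $\varepsilon\in\rif^\times$.

The group $\mathrm{GL}_2(F)^+\cap K_0(\mathfrak m)$ is generated by its intersection with $G(F)$ and the matrices $\diag(\varepsilon,1)$, for $\varepsilon$ a totally positive unit. So $\sum_\varepsilon h(\varepsilon z)$, summed over such units modulo squares, is a form on the identity component of the Hilbert modular variety for $\mathrm{GL}_2$. Extending it by zero to the other components gives $h^\natural\in M(\chi)$, with
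\begin{equation}\label{natural}
c(\af,h^\natural)=\sum_m a(m),
\end{equation}
where $m$ runs over the totally positive generators of $\af$ modulo squares of units. On $q$-expansions we write $U_\pp^{2h_F}$ for the operator which replaces $a(m)$ by $a(\nu_\pp^2m)$; this notation is compatible with $h\mapsto h^\natural$. We normalize the Petersson product on $M(\one)$, independently of the level, so that
\[
\langle h^\natural,\ff\rangle=\int_{G(F)\backslash G(\Aa)}h(g)\overline{\ff(g)}\,\mathrm{d}g\qquad(h\in M^1(\one)).
\]

\subsection{Ordinary families}

Let $\Lambda'=(1-u[u])^{-1}\Lambda\subset\Q_p[[T]]$. It is a compact $\Lambda$-module. Its elements can be evaluated at every $\chi$, and are determined by these values. An \emph{expansion} over a module is a collection $\bC=(c(\af,\bC))_\af$ of its elements; $U_\pp$ acts on expansions by the formula above.

Suppose that $\bC$ is an expansion over $\Lambda'$ and that each $\bC(\chi)$ lies in $M(\chi)$ or in $M(\one)$. The sequence $c(\af,U^{n!}\bC)$ converges at every $\chi$, so it has only one limit point in $\Lambda'$, so it converges. This defines $e\bC$, with $(e\bC)(\chi)=e(\bC(\chi))$. The operator $e$ commutes with $U_\pp$ and preserves congruences modulo powers of $T$.

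We use Hida theory in the following form \cite[\S3]{HidA}, \cite[\S1]{Wil}.

\begin{theo}[Hida, Wiles]\label{hida}
There are a finite $\Lambda$-algebra $\bI\subset\Qpb[[T]]$ and expansions $\bF_1,\dots,\bF_n$ over $\bI$, eigenvectors of all the $U_\pp$, such that $\bF_1(P),\dots,\bF_n(P)$ is a basis of $eM(\chi)$ for every $\chi$ and every homomorphism $P:\bI\to\Qpb$ extending $\chi$. Each $\bF_i$ is a shift, by an ideal prime to $p$, of an Eisenstein family or of a primitive cuspidal family. Exactly one primitive family $\bF$ specializes to $\ff$ at $T=0$.
\end{theo}

This is the control theorem in weight $2$, written in the basis of shifts of newforms. Indeed, $M(\chi)$ is the sum of its subspaces with central character $\chi\mu$, for $\mu$ a character of the class group. The new part of the ordinary Hecke algebra is \'etale over weight space at arithmetic points, so the ordinary $p$-stabilized newforms at $P$ correspond bijectively to the primitive families, with the same tame conductor. The Eisenstein families have coefficients $\sum_{\bfr\mid\af,\,(\bfr,p)=1}\mu_1(\af/\bfr)\mu_2(\bfr)\Nm\bfr\,[\langle\Nm\bfr\rangle]$, with $\mu_1,\mu_2$ unramified at $p$.

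Let $a_\pp\in\Qpb[[T]]$ be the eigenvalue of $U_\pp$ on $\bF$, so that $a_\pp(0)=\lambda(\pp)=\pm1$.

\begin{lemma}\label{forms}
There are ideals $\af_1,\dots,\af_n$ and $x_1,\dots,x_n\in\Qpb[[T]]$ such that the linear forms
\[
l_\bF(\bC)=\sum_jx_j\,c(\af_j,\bC),\qquad l_\ff(\bC)=\sum_jx_j(0)\,c(\af_j,\bC),
\]
defined on all expansions over $\Qpb[[T]]$, have the following properties.
\begin{itemize}
\item[i)] If $\bg\in eM(\one)$, then $l_\ff(\bg)=\langle\bg,\ff\rangle$.
\item[ii)] If $\bC$ is an expansion over $\Lambda'$ with $\bC(\chi)\in eM(\chi)$ for all $\chi$, then $l_\bF(U_\pp\bC)=a_\pp l_\bF(\bC)$.
\end{itemize}
\end{lemma}

\begin{proof}
The specializations $\bF_i(0)$ at $T=0$ are a basis of $eM(\one)$. So we can choose the $\af_j$ such that $\Delta=\det(c(\af_j,\bF_i))$ is a unit of $\Qpb[[T]]$. Define the $x_j$ by requiring $l_\bF(\bF_i)$ to be the constant $\langle\bF_i(0),\ff\rangle$ for each $i$. This gives i).

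For ii), choose $b_i\in\Lambda'\cdot\bI[\Delta^{-1}]$ such that $\bC-\sum b_i\bF_i$ has coefficient zero at each $\af_j$. By Theorem \ref{hida} this expansion vanishes at every $P$ which extends some $\chi$ and has $\Delta(P)\neq0$. A non-zero element of $\bI$ has finitely many zeros, so $\bC=\sum b_i\bF_i$. It remains to check ii) for $\bF_i$. If $\bF_i$ is a shift of $\bF$, then $U_\pp\bF_i=a_\pp\bF_i$. Otherwise $\bF_i(0)$ is orthogonal to $\ff$, and both sides are zero.
\end{proof}

\section{Two forms of half-integral weight}\label{sechalf}

In this section we define a theta series of weight $1/2$ and an Eisenstein series of weight $3/2$, and compute their $q$-expansions.

\subsection{The theta series}

Let $\omega$ be the Weil representation of the metaplectic cover of $G(\Aa)$ on the Schwartz functions on $\Aa$ \cite{Wei}. Put $\widehat\varphi(y)=\int\varphi(x)\psi(xy)\,\mathrm{d}x$. At each place,
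\begin{equation}\label{weil}
\begin{gathered}
\omega(n(b))\varphi(x)=\psi(bx^2)\varphi(x),\qquad \omega(t(a))\varphi(x)=\zeta_a|a|^{1/2}\varphi(ax),\\
\omega(w)\varphi(x)=c_w\,\widehat\varphi(-2x),
\end{gathered}
\end{equation}
where the root of unity $\zeta_a$ and the constant $c_w\neq0$ do not depend on $\varphi$. The roots of unity cancel in a product $\omega(g)\varphi(x)\overline{\omega(g)\varphi'(x')}$, which is a function on $G$ itself.

Let $\varphi^0_v$ be the characteristic function $\one_{\rif_v}$ for $v$ finite, and $e^{-2\pi x^2}$ for $v$ real. Let $\varphi=\bigotimes_{\pp\mid p}\varphi_\pp$ be a locally constant function on $F_p$ with support in $\rif_p$. We extend it to $\Aa$ by setting $\varphi_v=\varphi_v^0$ for $v\nmid p$. The theta series $\theta_\varphi(g)=\sum_{x\in F}\omega(g)\varphi(x)$ is automorphic, and
\[
\theta_\varphi(g_z)=\by^{1/4}\sum_{x\in\rif}\varphi(x_p)\,q^{x^2}.
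\]

\subsection{The Eisenstein series}

For a finite place $v=\qq$ put $X_v=\chi(\qq)\Nm\qq^{-s}$ if $\qq\notin S$, and $X_v=0$ if $\qq\in S$. We define smooth functions $\Phi_v$ on $G(F_v)$ satisfying $\Phi_v(n(b)t(a)g)=\chi_v(a)|a|^s\Phi_v(g)$ by
\begin{align*}
\Phi_v\mat{*}{*}{c}{d}&=|ci+d|^{2-s}(ci+d)^{-2}&&(v\text{ real}),\\
\Phi_v(wn(b))&=(1-X_v)\sum_{j\geq0}X_v^j\,\one_{\qq^{-j}\df_v^{-1}}(b)&&(v=\qq).
\end{align*}
The last expression is $X_v^j$ for the least $j\geq0$ with $b\in\qq^{-j}\df_v^{-1}$. For finite $v\notin S$, this says that $\Phi_v$ is the spherical vector with $\Phi_v(1)=\chi_v(\delta_v)^{-1}|\delta_v|^{-s}$. For $v\in S$ it is supported on $c\neq0$, where
\begin{equation}\label{bigcell}
\Phi_v\mat{*}{*}{c}{d}=\chi_v(c)^{-1}|c|^{-s}\,\one_{\df_v^{-1}}(d/c).
\end{equation}
Put
\[
\Psi(g)=\overline{\omega(g)\varphi^0(0)}\prod_v\Phi_v(g_v),\qquad
E(g,s)=L^S(2s,\chi^2)\sum_{\gamma\in B(F)\backslash G(F)}\Psi(\gamma g).
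\]
This Eisenstein series converges for $\mathrm{Re}(s)>3/2$ and continues to a meromorphic family of automorphic forms \cite[IV.1]{MW}. For $\xi\in F^\times$, let $\eta_\xi$ be the Hecke character attached to $F(\sqrt{-\xi})/F$.

\begin{prop}\label{eis}
The series $E(g,s)$ is holomorphic at $s=0$. There is a constant $C_0\neq0$, independent of $\chi$, such that $E_\chi=C_0^{-1}E(\cdot,0)$ satisfies
\[
E_\chi(g_z)=\by^{3/4}\Bigl(L^S(-1,\chi^2)+\sum_{0\ll\xi\in\rif}L^S(0,\chi\eta_\xi)\prod_{\qq\notin S}P_{\xi,\qq}(\chi(\qq))\,q^\xi\Bigr).
\]
The polynomial $P_{\xi,\qq}\in\Z[X]$ is $1$ unless $\qq^2\mid\xi$, and it depends only on $\xi$ modulo squares of $\rif_\qq^\times$.
\end{prop}

\begin{proof}
By (\ref{bigcell}) we have $\Psi(g_z)=0$. So for large $\mathrm{Re}(s)$ the $\xi$-th Fourier coefficient of $E$ at $g_z$ is
\[
L^S(2s,\chi^2)\int_\Aa\Psi(wn(b)g_z)\psi(-\xi b)\,\mathrm{d}b .
\]
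We compute the local integrals up to non-zero constants independent of $\xi$, $\chi$ and $s$.

\emph{Finite places.} Let $v=\qq$ and $X=X_v$. By (\ref{weil}) the local integral is
\[
\int_{\rif_v}\int_{F_v}\Phi_v(wn(b))\,\psi\bigl(-b(x^2+\xi)\bigr)\,\mathrm{d}b\,\mathrm{d}x=(1-X)\sum_{j\geq0}R_j(\xi)X^j,
\]
where $R_j(\xi)$ is the number of $x\in\rif_v/\qq^j$ with $x^2+\xi\in\qq^j\rif_v$. It is zero unless $\xi\in\rif_v$, and then it is $1$ if $v\in S$.

Let $v\notin S$, so that $\qq$ is odd, and write the integral as $(1-X^2)H_\xi$. The factors $1-X^2$ cancel $L^S(2s,\chi^2)$. If $\xi$ is a unit, then $R_j(\xi)=1+\eta_\xi(\qq)$ for $j\geq1$. If $\ord_\qq\xi=1$, then $R_0(\xi)=R_1(\xi)=1$ and the other $R_j(\xi)$ are zero. In both cases $H_\xi=(1-\eta_\xi(\qq)X)^{-1}$. For a uniformizer $\varpi$ and any $\xi\in\rif_v$ we have $R_0(\varpi^2\xi)=R_1(\varpi^2\xi)=1$ and $R_{j+2}(\varpi^2\xi)=\Nm\qq\,R_j(\xi)$, so
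\[
H_{\varpi^2\xi}=1+\Nm\qq\,X^2H_\xi .
\]
Hence $H_0=(1-\Nm\qq\,X^2)^{-1}$ and, by induction, $H_\xi=P_{\xi,\qq}(X)/(1-\eta_\xi(\qq)X)$ for $\xi\neq0$, with $P_{\xi,\qq}$ as in the statement. Together with $L^S(2s,\chi^2)$, the finite places thus contribute
\begin{equation}\label{finite}
L^S(2s-1,\chi^2)\quad(\xi=0),\qquad L^S(s,\chi\eta_\xi)\prod_{\qq\notin S}P_{\xi,\qq}(X_\qq)\quad(0\neq\xi\in\rif).
\end{equation}

\emph{Real places.} Put $\alpha=s/2+1$ and $\beta=(s-1)/2$. By the Gaussian integral, the local factor of $\Psi(wg_{b+iy})$ is $y^{s/2+1/4}(y-ib)^{-\alpha}(y+ib)^{-\beta}$. Write both powers as Gamma integrals and apply Fourier inversion. The local integral at $z=x+iy$ becomes
\[
y^{s/2+1/4}e^{2\pi i\xi z}\,\frac{(2\pi)^{\alpha+\beta}}{\Gamma(\alpha)\Gamma(\beta)}\int_{\max(0,-\xi)}^\infty(t+\xi)^{\alpha-1}t^{\beta-1}e^{-4\pi yt}\,\mathrm{d}t .
\]
For every real $\xi$ this continues holomorphically to $(\alpha,\beta)=(1,-1/2)$, that is, to $s=0$. For $\xi\geq0$ and $\alpha=1$ the last integral is $\Gamma(\beta)(4\pi y)^{-\beta}$. So for $\xi\geq0$ the value at $s=0$ is $2\sqrt2\,\pi\,y^{3/4}e^{2\pi i\xi z}$.

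\emph{Conclusion.} All the Fourier coefficients at $g_z$ are holomorphic at $s=0$. If $E$ had a pole there, its leading Laurent coefficient would vanish on $G(F)G(F_\infty)$, which is dense in $G(\Aa)$. So there is no pole. Finally, if $\xi\neq0$ is not totally positive, then $\chi\eta_\xi$ is trivial at some real place, and $L^S(0,\chi\eta_\xi)=0$. This follows from the functional equation if $\chi\eta_\xi\neq\one$, and from the removed Euler factors if $\chi\eta_\xi=\one$. Now (\ref{finite}) gives the expansion.
\end{proof}

We say that $\varphi$ has \emph{type $\chi$} if $\varphi(\varepsilon x)=\chi_p(\varepsilon)\varphi(x)$ for all $\varepsilon\in\rif_p^\times$.

\begin{lemma}\label{level}
If $\varphi$ has type $\chi$, then $\theta_\varphi E_\chi\in M^1(\one)$. If $\varphi=\one_{\rif_p}$, then $\theta_\varphi E_\chi\in M^1(\chi)$.
\end{lemma}

\begin{proof}
At a real place $\varphi_v^0$ is an eigenvector of the cover of $\mathrm{SO}_2$, and $\Phi_v$ has weight $2$. So the product is an automorphic form of weight $2$ on $G(\Aa)$, and it is holomorphic by Proposition \ref{eis}. It remains to see how $K_0(4\Nf p^n)\cap G(F_v)$ acts on $\varphi_v\otimes\overline{\varphi^0_v}\otimes\Phi_v$.

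For $v\notin S$ this group is generated by $n(\df_v^{-1})$ and $t(\delta_v^{-1})w$. These fix the tensor by (\ref{weil}), because $v$ is odd. For $v\in S$ it is generated by $n(\df_v^{-1})$, $wn(4\Nf p^n\df_v)w^{-1}$ and $t(\rif_v^\times)$. By (\ref{weil}) and (\ref{bigcell}), the first two subgroups fix the tensor when $n$ is large. The element $t(\varepsilon)$ replaces $\varphi_v(x)$ by $\varphi_v(\varepsilon x)$ and multiplies $\Phi_v$ by $\chi_v(\varepsilon)^{-1}$. Both assertions follow.
\end{proof}

\section{The complex $L$-function}\label{secRS}

In this section we compute Shimura's integral for the data just chosen. Put $Y=\chi(\qq)\Nm\qq^{-s}$. The Euler factor of the primitive $L$-function $L(s,\Sym,\chi)$ at $\qq\in S$ is $(1-Y)^{-1}$. At $\qq\notin S$, where the Hecke polynomial has roots $\alpha_\qq$ and $\beta_\qq$, it is
\begin{equation}\label{euler}
\frac{1}{(1-\alpha_\qq^2Y)(1-\Nm\qq\,Y)(1-\beta_\qq^2Y)}=\frac{1}{1-\Nm\qq^2Y^2}\sum_{n\geq0}\lambda(\qq^{2n})Y^n .
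\end{equation}
The $L$-function is entire \cite[Theorem 9.3]{GJ}. We write $L^{(p)}$ when the factors above $p$ are omitted. Give $\rif_\pp$ additive volume $1$ and $\rif_\pp^\times$ multiplicative volume $|\delta_\pp|$, and consider the Tate integral
\[
Z(\varphi,\chi)=\int_{F_p^\times}\widehat\varphi(a)\chi_p(a)|a|\,\mathrm{d}^\times a .
\]

\begin{prop}\label{rankin}
There are a constant $C\neq0$ and an id\`ele $a_0$ such that, for every $\chi$, every $\varphi$ of type $\chi$ and all sufficiently large $j$,
\[
\bigl\langle U^j(\theta_\varphi E_\chi)^\natural,\ff\bigr\rangle=C\,\chi(a_0)\,Z(\varphi,\chi)\,L^{(p)}(1,\Sym,\chi).
\]
The same formula holds with $e$ or $eU$ in place of $U^j$.
\end{prop}

\begin{proof}
The last assertion follows from the first by taking $j=n!$ or $j=n!+1$, since a linear form on a finite-dimensional $\Qpb$-vector space is continuous.

Adelically, $U^jh(g)=\sum_bh(g\,n(b)t(\nu^j))$, where the matrices lie in $G(F_p)$ and $b$ runs over $\df_p^{-1}/\nu^{2j}\df_p^{-1}$. As $\ff$ is invariant under $n(\df_p^{-1})$, the left hand side is the value at $s=0$ of
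\[
I(s)=\int_{G(F)\backslash G(\Aa)}\theta_\varphi(g)E(g,s)\overline{\ff'(g)}\,\mathrm{d}g,\qquad \ff'(g)=|\nu^j|_p^{-2}\,\ff\bigl(g\,t(\nu^{-j})_p\bigr).
\]
Let $W=\prod W_v$ and $W'=\prod W'_v$ be the Whittaker functions of $\ff$ and $\ff'$. They agree away from $p$. We have $W_v(\diag(y,1))=|y|\lambda(y\rif_v)\one_{\rif_v}(y)$ for $v$ finite, and $W_v(\diag(y,1))=ye^{-2\pi y}$ for $v$ real and $y>0$. The centre acts trivially, so the $x^2$-th Fourier coefficient of $\ff'$ is $W'(t(x)g)$ for $x\in F^\times$.

For large $\mathrm{Re}(s)$, unfold $E$, integrate over $N(F)\backslash N(\Aa)$, and unfold the remaining sum over $x\in F^\times$. We get $I(s)=L^S(2s,\chi^2)\prod_vI_v$, with
\[
I_v=\int_{N(F_v)\backslash G(F_v)}\omega(g)\varphi_v(1)\,\overline{\omega(g)\varphi_v^0(0)}\,\Phi_v(g)\,\overline{W'_v(g)}\,\mathrm{d}g .
\]
We write $\doteq$ for equality up to a factor $c\,\chi_v(a)|a|^s$, where $c\in\C^\times$ and $a\in F_v^\times$ do not depend on $\chi$, $\varphi$, $s$ or $j$. This factor will be $1$ for almost all $v$.

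For $v\notin S$ we use Iwasawa coordinates $g=t(a)k$, with measure $|a|^{-2}\mathrm{d}^\times a\,\mathrm{d}k$. The integrand does not depend on $k$, so
\[
I_v\doteq\int_{F_v^\times}\varphi_v^0(a)\chi_v(a)|a|^{s-1}W_v(t(a))\,\mathrm{d}^\times a .
\]
At a real place this is $\int_{\R^\times}|a|^{s+1}e^{-4\pi a^2}\mathrm{d}^\times a$, which is independent of $\chi$ and is finite and non-zero at $s=0$. At $v=\qq$ it is $\sum_n\lambda(\qq^{2n})\chi(\qq)^n\Nm\qq^{-n(s+1)}$. By (\ref{euler}), these sums and $L^S(2s,\chi^2)$ multiply to $L^S(s+1,\Sym,\chi)$.

For $v=\qq\in S$ we use Bruhat coordinates $g=t(a)wn(b)$, with measure $|a|^{-2}\mathrm{d}^\times a\,\mathrm{d}b$. The factor $\Phi_v$ restricts $b$ to $\df_v^{-1}$, and there the integrand does not depend on $b$. The new vector $W_v$ is an eigenvector of the Atkin--Lehner element $\diag(1,\delta_v^2\varpi)w$, and $\lambda(\qq)^2=1$. Therefore
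\[
W_v(t(a)w)=\pm W_v\bigl(\diag(a^2\delta_v^2\varpi,1)\bigr)\doteq|a|^2\one_{\df_v^{-1}}(a).
\]
Since $wt(\nu^{-j})=t(\nu^j)w$, and $\nu$ is a unit away from $p$, we have $W'_v(t(a)w)\doteq|a|^2\one_{\df_v^{-1}}(\nu^ja)$ for every $v\in S$. So (\ref{weil}) gives
\[
I_v\doteq\int_{\nu^{-j}\df_v^{-1}}\widehat\varphi_v(-2a)\chi_v(a)|a|^{s+1}\,\mathrm{d}^\times a .
\]
If $v\mid\Nf$, then $\widehat\varphi_v(-2a)$ is constant on $\df_v^{-1}$, and $I_v\doteq(1-\chi(\qq)\Nm\qq^{-s-1})^{-1}$. This is the Euler factor of $L(s+1,\Sym,\chi)$. If $v\mid p$ and $j$ is large, the domain contains the support of the integrand. After the substitution $a\mapsto-a/2$, these places give $Z(\varphi,\chi)$ at $s=0$.
\end{proof}

\section{The $p$-adic $L$-function}\label{secpadic}

In this section we interpolate the forms of Section \ref{sechalf} and construct $\cG$. We start from the following case of the main theorem of \cite{DR}.

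\begin{theo}[Deligne--Ribet]\label{DR}
Let $\eta$ be a Hecke character with $\eta^2=\one$, and let $n\geq1$. There is an element of $(1-u^n[u])^{-1}\Lambda$ whose value at every $\chi$ is $L^S(1-n,\chi\eta)$.
\end{theo}

Apply this with $n=1$ to the non-constant terms in Proposition \ref{eis}, and note that $\chi(\qq)$ is the value of $[\langle\Nm\qq\rangle]$. For the constant term take $n=2$ and replace $[u]$ by $[u]^2$; the denominator is then $1-u[u]$ times the unit $1+u[u]$. We obtain a series
\[
\bE=\sum_{\xi\in\rif}\bH(\xi)q^\xi,\qquad\bH(\xi)\in\Lambda',
\]
which specializes to the $q$-expansion of $E_\chi$ at every $\chi$. Here $\bH(\xi)=0$ unless $\xi=0$ or $\xi\gg0$. As $\nu_\pp$ is a unit outside $S$, Proposition \ref{eis} shows that
\begin{equation}\label{invariance}
\bH(\nu_\pp^2\xi)=\bH(\xi)\qquad(\xi\in\rif,\ \pp\mid p).
\end{equation}

Let $D$ be the set of $x\in\rif_p$ such that $\ord_\pp x<h_F$ for every $\pp\mid p$. Put
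\[
\Theta=\sum_{x\in\rif\cap D}[\langle\Nm x\rangle]^{-1}q^{x^2},\qquad\theta=\sum_{x\in\rif}q^{x^2}.
\]
Then $\Theta(\chi)$ is the theta series of $\chi_p\one_D$, which has type $\chi$, and $\theta$ is that of $\one_{\rif_p}$. Using (\ref{natural}) we define two expansions over $\Lambda'$,
\[
\bA=eU(\Theta\bE)^\natural,\qquad\bB=e(\theta\bE)^\natural .
\]
By Lemma \ref{level}, $\bA(\chi)\in eM(\one)$ and $\bB(\chi)\in eM(\chi)$ for all $\chi$.

If $\chi_\pp$ has conductor $\pp^n$ and $c$ generates $\pp^n\df_\pp$, let $\tau(\chi_\pp)=\sum_\varepsilon\chi_\pp(\varepsilon/c)\psi(\varepsilon/c)$. Here $\varepsilon$ runs over $\rif_\pp^\times$ modulo $\pp^n$, so there is one term if $n=0$. The Gauss sum in (\ref{interp}) is $\tau(\chi)=\prod_{\pp\mid p}\tau(\chi_\pp)$; note that $\tau(\one)=1$.

\begin{theo}\label{exist}
The element
\[
\cG=\frac{[\cN(a_0)]^{-1}\,l_\ff(\bA)}{C\,h_F^r\,\Omega}\in\Lambda'\otimes\Qpb
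\]
satisfies (\ref{interp}) for every $\chi$. Moreover $l_\bF(\bB)\equiv C\,L(1,\Sym)\bmod T$.
\end{theo}

\begin{proof}
By Lemma \ref{forms} i) and Proposition \ref{rankin}, it suffices to prove that
\[
Z(\chi_p\one_D,\chi)=h_F^r\,\tau(\chi)\prod_{\pp\mid p}\frac{1-\chi^{-1}(\pp)}{1-\chi(\pp)\Nm\pp^{-1}},\qquad
Z(\one_{\rif_p},\one)=\prod_{\pp\mid p}\frac1{1-\Nm\pp^{-1}} .
\]
The second formula holds because $\one_{\rif_p}$ has Fourier transform $\one_{\df_p^{-1}}$. For the first we work at one prime $\pp$. There $D$ is the union of $h_F$ sets $\varpi^i\rif_\pp^\times$, and a change of variable shows that they contribute equally. So consider $\varphi=\chi_\pp\one_{\rif_\pp^\times}$. If $n>0$, then
\[
\widehat\varphi(a)=\Nm\pp^{-n}\,\tau(\chi_\pp)\,\chi_\pp(a)^{-1}\one_{\rif_\pp^\times}(ca),
\]
and the integral is $\tau(\chi_\pp)$. If $n=0$, then $\widehat\varphi=\one_{\df_\pp^{-1}}-\Nm\pp^{-1}\one_{\pp^{-1}\df_\pp^{-1}}$, and the integral is $\chi_\pp(\delta_\pp)^{-1}(1-\chi^{-1}(\pp))/(1-\chi(\pp)\Nm\pp^{-1})$, as required.
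\end{proof}

\section{The first derivative}\label{secder}

We now prove Theorem \ref{main}. We first recall how $\Ll_\pp$ is read off from the family $\bF$. The formula and its proof are due to Greenberg and Stevens \cite{GS}; see \cite[Proposition 8.7]{Mok} for totally real fields. It holds for any $r$.

\begin{lemma}\label{Linv}
For $T=u^{1-s}-1$ we have $a_\pp^2=1+\Ll_\pp f_\pp(s-1)+O((s-1)^2)$.
\end{lemma}

\begin{proof}
Write $a_\pp^2=1+b(s-1)+\cdots$. By Wiles \cite[\S2.2]{Wil}, the Galois representation of $\bF$ has determinant $\chi_{\mathrm{cyc}}\langle\chi_{\mathrm{cyc}}\rangle^{1-s}$, and its restriction at $\pp$ has an unramified quotient on which the arithmetic Frobenius acts by $a_\pp$. Choose a stable lattice locally at $T=0$, twist so that this quotient is trivial, and reduce modulo $(s-1)^2$. We see that $Q_\pp$ lifts to a class with coefficients in the character $\chi_{\mathrm{cyc}}\cdot(1+(s-1)\phi)$, where local class field theory identifies $\phi$ with
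\[
x\longmapsto\log_p(\Nm x)-b\ord_\pp(x)\qquad(x\in F_\pp^\times).
\]
The obstruction to such a lift is the cup product of $\phi$ and $Q_\pp$, which is $\pm\phi(Q_\pp)$. Hence $\phi(Q_\pp)=0$. As $\ord_p\circ\,\Nm=f_\pp\ord_\pp$, this says that $b=\Ll_\pp f_\pp$.
\end{proof}

For the rest of this section $\pp$ is the only prime above $p$. Thus $\nu=\nu_\pp$, $U=U_\pp^{2h_F}$ and $\rif\cap D=\rif\smallsetminus\nu\rif$.

\begin{prop}\label{cong}
We have $U(\Theta\bE)\equiv0\bmod T$ and
\[
U(\Theta\bE)\equiv(U-1)(\theta\bE)\mod T^2 .
\]
\end{prop}

\begin{proof}
The coefficient of $q^m$ on the left is the finite sum
\begin{equation}\label{left}
\sum_{x\in\rif\cap D}[\langle\Nm x\rangle]^{-1}\,\bH(\nu^2m-x^2).
\end{equation}
On the right it is $\sum_{x\in\rif}\bH(\nu^2m-x^2)-\sum_{x\in\rif}\bH(m-x^2)$. By (\ref{invariance}), the second sum cancels the terms with $x\in\nu\rif$ in the first, leaving
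\begin{equation}\label{right}
\sum_{x\in\rif\cap D}\bH(\nu^2m-x^2).
\end{equation}
Let $x\in\rif\cap D$ and $\xi=\nu^2m-x^2$. Since $\ord_\pp(\nu/x)>0$ and $p$ is odd,
\[
-\xi=x^2\bigl(1-m(\nu/x)^2\bigr)
\]
is a non-zero square in $F_\pp$. So $\eta_\xi(\pp)=1$, and $L^S(0,\eta_\xi)=0$ because of the factor $1-\eta_\xi(\pp)$. Thus $T$ divides $\bH(\xi)$. It also divides $[\langle\Nm x\rangle]^{-1}-1$, so (\ref{left}) and (\ref{right}) agree term by term modulo $T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying $\natural$ and $e$ to Proposition \ref{cong} gives $\bA\equiv0\bmod T$ and $\bA\equiv(U-1)\bB\bmod T^2$. The forms $l_\ff$ and $l_\bF$ are congruent modulo $T$. Using Lemma \ref{forms} ii), we get
\[
l_\ff(\bA)\equiv l_\bF(\bA)\equiv l_\bF\bigl((U-1)\bB\bigr)=(a_\pp^{2h_F}-1)\,l_\bF(\bB)\mod T^2 .
\]
As $T$ divides $a_\pp^{2h_F}-1$, Theorem \ref{exist} turns this into
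\[
\cG\equiv\frac{a_\pp^{2h_F}-1}{h_F}\cdot\frac{L(1,\Sym)}{\Omega}\mod T^2 .
\]
By Lemma \ref{Linv}, the first factor is $\Ll_\pp f_\pp(s-1)+O((s-1)^2)$.
\end{proof}

\section{Derivatives of higher order}\label{sechigher}

In this section $r$ is arbitrary. The only new input is the following result \cite[Theorem 1.1]{Spi2}. It also follows from Wiles' proof of the main conjecture, and another proof is given in \cite{CD}.

\begin{theo}\label{spiess}
Let $\eta$ be a totally odd quadratic character of $F$ whose local component is trivial at each of the $r$ primes above $p$. Then the Deligne--Ribet function interpolating the values $L^{(p)}(0,\chi\eta)$ vanishes to order at least $r$ at $T=0$.
\end{theo}

\begin{prop}\label{congr}
We have $U(\Theta\bE)\equiv0\bmod T^r$ and
\[
U(\Theta\bE)\equiv\prod_{\pp\mid p}(U_\pp^{2h_F}-1)\,(\theta\bE)\mod T^{r+1}.
\]
\end{prop}

\begin{proof}
The coefficient of $q^m$ on the left is still (\ref{left}). For a set $J$ of primes above $p$, put $\nu_J=\prod_{\pp\in J}\nu_\pp$. By (\ref{invariance}), the coefficient on the right is
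\[
\sum_J(-1)^{|J|}\sum_{x\in\rif}\bH\bigl((\nu/\nu_J)^2m-x^2\bigr)=\sum_J(-1)^{|J|}\sum_{x\in\nu_J\rif}\bH(\nu^2m-x^2).
\]
By inclusion and exclusion this is (\ref{right}). For $x\in\rif\cap D$, the element $x^2-\nu^2m$ is a non-zero square at every $\pp\mid p$, as in the proof of Proposition \ref{cong}. So $\bH(\nu^2m-x^2)$ is either zero or a $\Lambda$-multiple of a function as in Theorem \ref{spiess}. In both cases it is divisible by $T^r$, and the two congruences follow term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Now $\bA\equiv0\bmod T^r$ and $\bA\equiv\prod_\pp(U_\pp^{2h_F}-1)\bB\bmod T^{r+1}$. By Lemma \ref{forms} ii),
\[
l_\ff(\bA)\equiv l_\bF(\bA)\equiv\prod_{\pp\mid p}(a_\pp^{2h_F}-1)\,l_\bF(\bB)\mod T^{r+1}.
\]
The product is divisible by $T^r$, so Theorem \ref{exist} gives
\[
\cG\equiv\prod_{\pp\mid p}\frac{a_\pp^{2h_F}-1}{h_F}\cdot\frac{L(1,\Sym)}{\Omega}\mod T^{r+1}.
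\]
We conclude by applying Lemma \ref{Linv} to each factor.
\end{proof}

\begin{thebibliography}{BGW25}

\bibitem[BGW25]{BGW} D.~Barrera Salazar, A.~Graham and C.~Williams. Local-global compatibility and the exceptional zero conjecture for $\mathrm{GL}(3)$. arXiv:2508.10225, 2025.

\bibitem[CD14]{CD} P.~Charollois and S.~Dasgupta. Integral Eisenstein cocycles on $\mathrm{GL}_n$, I: Sczech's cocycle and $p$-adic $L$-functions of totally real fields. \emph{Camb. J. Math.} 2 (2014), 49--90.

\bibitem[Coh75]{Coh} H.~Cohen. Sums involving the values at negative integers of $L$-functions of quadratic characters. \emph{Math. Ann.} 217 (1975), 271--285.

\bibitem[Das16]{Das} S.~Dasgupta. Factorization of $p$-adic Rankin $L$-series. \emph{Invent. Math.} 205 (2016), 221--268.

\bibitem[DPV21]{DPV} H.~Darmon, A.~Pozzi and J.~Vonk. Diagonal restrictions of $p$-adic Eisenstein families. \emph{Math. Ann.} 379 (2021), 503--548.

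\bibitem[DR80]{DR} P.~Deligne and K.~Ribet. Values of abelian $L$-functions at negative integers over totally real fields. \emph{Invent. Math.} 59 (1980), 227--286.

\bibitem[GJ78]{GJ} S.~Gelbart and H.~Jacquet. A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$. \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 471--542.

\bibitem[Gre94]{Gre} R.~Greenberg. Trivial zeros of $p$-adic $L$-functions. \emph{Contemp. Math.} 165 (1994), 149--174.

\bibitem[GS93]{GS} R.~Greenberg and G.~Stevens. $p$-adic $L$-functions and $p$-adic periods of modular forms. \emph{Invent. Math.} 111 (1993), 407--447.

\bibitem[Hid88]{HidA} H.~Hida. On $p$-adic Hecke algebras for $\mathrm{GL}_2$ over totally real fields. \emph{Ann. of Math.} 128 (1988), 295--384.

\bibitem[Hid90]{HidS} H.~Hida. $p$-adic $L$-functions for base change lifts of $\mathrm{GL}_2$ to $\mathrm{GL}_3$. In \emph{Automorphic forms, Shimura varieties, and $L$-functions, II}, Academic Press, 1990, 93--142.

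\bibitem[Hid06]{HidB} H.~Hida. \emph{Hilbert modular forms and Iwasawa theory}. Oxford University Press, 2006.

\bibitem[Hid09]{HidT} H.~Hida. $\mathcal{L}$-invariants of Tate curves. \emph{Pure Appl. Math. Q.} 5 (2009), 1343--1384.

\bibitem[LR20]{LR} Z.~Liu and G.~Rosso. Non-cuspidal Hida theory for Siegel modular forms and trivial zeros of $p$-adic $L$-functions. \emph{Math. Ann.} 378 (2020); arXiv:1803.10273.

\bibitem[Mok09]{Mok} C.~P.~Mok. The exceptional zero conjecture for Hilbert modular forms. \emph{Compos. Math.} 145 (2009), 1--55.

\bibitem[MW95]{MW} C.~M\oe glin and J.-L.~Waldspurger. \emph{Spectral decomposition and Eisenstein series}. Cambridge University Press, 1995.

\bibitem[PR87]{PR} B.~Perrin-Riou. Points de Heegner et d\'eriv\'ees de fonctions $L$ $p$-adiques. \emph{Invent. Math.} 89 (1987), 455--510.

\bibitem[Ros13]{Ros} G.~Rosso. Derivative at $s=1$ of the $p$-adic $L$-function of the symmetric square of a Hilbert modular form. arXiv:1306.4935, 2013.

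\bibitem[Ros14]{RosP} G.~Rosso. Derivative of symmetric square $p$-adic $L$-functions via pull-back formula. arXiv:1401.1431, 2014.

\bibitem[Shi75]{Shi75} G.~Shimura. On the holomorphy of certain Dirichlet series. \emph{Proc. London Math. Soc.} 31 (1975), 79--98.

\bibitem[Shi78]{Shi78} G.~Shimura. The special values of the zeta functions associated with Hilbert modular forms. \emph{Duke Math. J.} 45 (1978), 637--679.

\bibitem[Shi85]{Shi85} G.~Shimura. On Eisenstein series of half-integral weight. \emph{Duke Math. J.} 52 (1985), 281--314.

\bibitem[Spi14a]{Spi1} M.~Spie\ss. On special zeros of $p$-adic $L$-functions of Hilbert modular forms. \emph{Invent. Math.} 196 (2014), 69--138.

\bibitem[Spi14b]{Spi2} M.~Spie\ss. Shintani cocycles and the order of vanishing of $p$-adic Hecke $L$-series at $s=0$. \emph{Math. Ann.} 359 (2014), 239--265; arXiv:1203.6689.

\bibitem[Wei64]{Wei} A.~Weil. Sur certains groupes d'op\'erateurs unitaires. \emph{Acta Math.} 111 (1964), 143--211.

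\bibitem[Wil88]{Wil} A.~Wiles. On ordinary $\lambda$-adic representations associated to modular forms. \emph{Invent. Math.} 94 (1988), 529--573.

\end{thebibliography}
\end{document}
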